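\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title{Limits of Nonexistence Proofs for Strongly Regular Graphs\\
via Positivity and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Semidefinite programs in induced-subgraph counts have recently excluded
several parameter sets of strongly regular graphs. We prove general limits
on this approach. Consider parameters $(v,k,\lambda,\mu)$ with edge density
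bounded away from $0$ and $1$, and let $d$ be the smaller eigenvalue
multiplicity. The ratios $d^2/v$ and $d^3/(v-2k-1)^2$ are those occurring in
the absolute bound and the Krein condition. If both exceed a fixed power of
$p$, then no sum-of-squares argument built from $p$-vertex configurations
proves nonexistence. In particular, excluding a conference graph on $v$
vertices requires degree $v^{\Omega(1)}$, although these graphs fail to exist
for almost all $v$. The same holds for Hadamard matrices and dense symmetric
designs. For real equiangular tight frames, proofs of degree $p$ exclude
nothing below Gerzon's bound divided by a power of $p$. A second construction
shows that Gegenbauer positivity and counting on $p$ vertices exclude no
parameter set with $\lambda\le\mu$ and $v\ge Cp^{10}\mu^2$. For triangle-free
graphs this range reaches the Krein bound up to a factor $O(p^{10})$.
No computation is used.
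\end{abstract}

\section{Introduction}\label{sec:intro}
Let $A_{ab}\in\{0,1\}$ record the adjacencies of a graph on
$[v]=\{1,\dots,v\}$. The graph is strongly regular with parameters
$(v,k,\lambda,\mu)$ when
\begin{equation}\label{eq:srg}
 \sum_{z\ne a}A_{za}=k,\qquad
 \sum_{z\ne a,b}A_{za}A_{zb}=\mu+(\lambda-\mu)A_{ab}\qquad(a\ne b).
\end{equation}
The spherical embeddings of such a graph give the Krein conditions and the
absolute bound~\cite{BVM}. Several authors have strengthened these tests by
combining positive definite kernels with counts of small subgraphs, among them
Bondarenko et al.~\cite{BMPRV} and Kov\'a\v{c}ikov\'a~\cite{Kov}.
Building on~\cite{LY}, Liao, Wang, Yu and Cai~\cite{LWYC} joined Musin's
Gegenbauer kernels~\cite{Musin} and the counting equations in one semidefinite
program for each order $p$. We call it the \emph{Gegenbauer system} and recall
it in Section~\ref{subsec:gegenbauer}. With $p\le7$, and with extra structural
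input in three cases, they excluded ten parameter sets. They seek a method
that handles many parameter sets at once.

This raises the question of which parameter sets such a method can exclude as
$p$ grows. All ten of their sets are close to the absolute bound: the smaller
multiplicity $d$ satisfies $d^2<5v$. We show that for dense graphs a small
multiplicity is unavoidable, even for a much larger class of proofs.

Call a real function of graphs on $[v]$ \emph{$p$-local} if it is a sum of
functions each depending only on the subgraph induced on some set of at most
$p$ vertices. Write the equations \eqref{eq:srg} as $\mathcal E_j=0$.
A \emph{certificate of order $p$} is an identity
\begin{equation}\label{eq:certificate}
 \sum_iQ_i^2+\sum_jc_j\mathcal E_j=-1,
\end{equation}
valid for all graphs on $[v]$, in which each $Q_i$ is $p$-local and each $c_j$
is $2p$-local. Every sum-of-squares (Lasserre) refutation of degree $p$ has
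this form. So does every finite flag-algebra proof whose flags have at most
$p$ vertices~\cite{Razborov,RSST}. If no graph exists, there is a certificate
of order $v$, namely $c_j=-\mathcal E_j/\sum_i\mathcal E_i^2$.

A \emph{parameter set} consists of an integer $v$ and real numbers
$k,\lambda,\mu$ with $0<k<v-1$ and $k(k-\lambda-1)=\mu(v-k-1)$. Put
\[
 \gamma=\frac{k}{v-1},\qquad \sigma=\gamma(1-\gamma).
\]
Let $d$ be the smaller of the two multiplicities computed from the parameters,
as in \eqref{eq:mult}. It need not be an integer.

\begin{theorem}\label{thm:main}
Let $p\ge3$, and suppose that a parameter set satisfies
\begin{equation}\label{eq:hyp}
 \min\left\{\frac{d^2}{v},\ \frac{d^3}{(v-2k-1)^2}\right\}
 \ge(20p)^{45}\sigma^{-18},
\end{equation}
where the second ratio is infinite if $v=2k+1$. Then there is no certificate
of order $p$. Moreover, the Gegenbauer system of order $p-2$ is feasible, for
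both eigenspaces and all kernel degrees simultaneously.
\end{theorem}

Both ratios have a classical meaning. For a primitive graph, the absolute
bound $v\le d(d+3)/2$ forces the first to be at least $1/2$. The Krein
condition forces the second to be at least $1/2$ whenever $v-2k-1$ and the
eigenvalue of multiplicity $d$ have opposite signs; see
Section~\ref{subsec:gegenbauer}. In that case, at fixed density and order, the
classical inequalities locate every excludable parameter set up to a constant
factor.

\begin{corollary}\label{cor:families}
There is an absolute constant $c>0$ such that the defining equations of the
objects in Table~\ref{tab:families} have no sum-of-squares refutation of
degree $p$ for $3\le p\le p_0$.
\end{corollary}

\begin{table}[ht]
\centering\small
\caption{Degree lower bounds. They hold whether or not the object exists.}
\label{tab:families}
\begin{tabular}{@{}ll@{}}
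\toprule
Object & $p_0$\\
\midrule
Conference graph on $v$ vertices & $cv^{1/45}$\\
Symmetric $(v,k,\lambda)$ design, $k(k-1)=\lambda(v-1)$
 & $c(\sigma^{18}v)^{1/45}$\\
Hadamard matrix of order $N$ & $cN^{1/45}$\\
Seidel matrix of an equiangular tight frame of $N\ge2d_0$ vectors in $\R^{d_0}$
 & $c(d_0^2/N)^{1/45}$\\
\bottomrule
\end{tabular}
\end{table}

Conference parameters with $v\equiv1\pmod4$ pass the integrality, Krein and
absolute tests. A graph can exist only if $v$ is a sum of two
squares~\cite{vLS}, and such $v$ have density zero. The first row is therefore
an unconditional lower bound for true nonexistence statements. In the last
row, Gerzon's bound $N\le d_0(d_0+1)/2$ is the only obstruction visible in
degree $p$, up to a factor $O(p^{45})$.

Theorem~\ref{thm:main} requires a fairly large edge density. For the
Gegenbauer system we also treat sparse graphs.

\begin{theorem}\label{thm:sparse}
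There is an absolute constant $C$ with the following property. If a parameter
set has integers $0\le\lambda\le\mu$, $\mu\ge1$, and $v\ge Cp^{10}\mu^2$, then
its Gegenbauer system of order $p$ is feasible, for both eigenspaces and all
kernel degrees simultaneously.
\end{theorem}

For a primitive triangle-free graph with positive restricted eigenvalue $r$,
the Krein condition is $\mu\le r(r+1)$~\cite{Biggs}. It gives
$v\ge k^2/\mu\ge\mu(r+1)^2>\mu^2$, and $v=O(\mu^2)$ in the case of equality.
Thus a fixed order can exclude triangle-free parameters only within a constant
factor of the Krein bound.

These results are asymptotic, and the exponents are not optimized. They decide
no individual parameter set. They do not cover equality in the classical
bounds or very sparse graphs with $\lambda>\mu$, nor the lattice and
integrality arguments of~\cite[Section~4]{LWYC}. When the two signs mentioned
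above agree, the second ratio in \eqref{eq:hyp} is a restriction of our proof
that the Krein condition does not explain.

The closest earlier lower bounds concern other symmetric systems whose
infeasibility is arithmetic. Grigoriev~\cite{Grigoriev} treated the knapsack
equation. Potechin~\cite{Potechin} gave a general method for problems in which
the moments of actual solutions can be interpolated rationally in the
parameters. We use no actual solutions. We construct the logarithms of the
local densities as a fixed point, in weighted norms of the kind used for
cluster expansions. The cancellation in Lemma~\ref{lem:vertex} is analogous to
the removal of reducible diagrams in Plefka's expansion~\cite{Plefka}. Our
positivity argument adapts the symmetry reduction of Raymond, Saunderson, Singh
and Thomas~\cite{RSST} and the idea of local orthogonalization, used for
instance in~\cite{KMOW}.

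Section~\ref{sec:method} sets up the counting equations and proves that they
are compatible. Section~\ref{sec:dense} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:families}. Section~\ref{sec:sparse} proves
Theorem~\ref{thm:sparse}.

\section{Local distributions and counting information}\label{sec:method}

\subsection{Centred adjacency variables}
Put $\xi_{ab}=A_{ab}-\gamma$ and $\beta=\lambda-\mu+2\gamma$. Then
$|\xi_{ab}|\le1$ and
\begin{equation}\label{eq:square}
 \xi_{ab}^2=\sigma+(1-2\gamma)\xi_{ab}.
\end{equation}
By the relation between the parameters, \eqref{eq:srg} is linearly equivalent to
\begin{equation}\label{eq:centred}
 \sum_{z\ne a}\xi_{za}=0,\qquad
 \sum_{z\ne a,b}\xi_{za}\xi_{zb}=\beta\xi_{ab}-\sigma .
\end{equation}
Let $\theta,\theta'$ be the roots of $x^2=\beta x+v\sigma$, in either order.
The restricted eigenvalues are $\theta-\gamma$ and $\theta'-\gamma$. The first
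has multiplicity
\begin{equation}\label{eq:mult}
 d_\theta=\frac{(v-1)\theta'}{\theta'-\theta}.
\end{equation}
Since $\theta^2=v\sigma d_{\theta'}/d_\theta$ and $\theta\theta'<0$,
\begin{equation}\label{eq:beta}
 |\beta|\le\max(|\theta|,|\theta'|)\le v\sqrt{\sigma/d}.
\end{equation}

Let $\E_0$ denote expectation when edges are chosen independently with
probability $\gamma$. The monomials $\xi_G=\prod_{e\in G}\xi_e$, indexed by
edge sets $G$, form an orthogonal basis for $\E_0$. Let $\Pi_z$ be the
orthogonal projection retaining the monomials in which $z$ has degree at most
two. It commutes with multiplication by functions not involving edges at $z$.
Write $\xi_{zB}=\prod_{a\in B}\xi_{za}$.

\subsection{One-vertex extensions}
For $B\subseteq K\subset[v]$ with $|B|\le2$, the equations \eqref{eq:centred}
say that $\sum_{z\notin K}\xi_{zB}=e_K(B)$, where
\[
 e_K(\varnothing)=v-|K|,\quad
 e_K(\{a\})=-\sum_{l\in K\setminus a}\xi_{la},\quad
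 e_K(\{a,b\})=\beta\xi_{ab}-\sigma-\sum_{l\in K\setminus\{a,b\}}\xi_{la}\xi_{lb}.
\]
Let $S=K\cup\{z\}$ with $z\notin K$. A function $\varphi=\Pi_z\varphi$ of
graphs on $S$ has the form $\sum_{|B|\le2}g_B\xi_{zB}$, where each $g_B$ depends
on the graph on $K$. Define its formal sum by
$\Sigma_z\varphi=\sum_Bg_Be_K(B)$.

A \emph{local system of order $n$} assigns to each $S\subseteq[v]$ with
$|S|\le n$ a nonnegative function $D_S$ of graphs on $S$. We require invariance
under relabelling, $D_\varnothing=1$, and
\begin{equation}\label{eq:extension}
 (v-|K|)\,\E_0[D_S\varphi]=\E_0[D_K\,\Sigma_z\varphi]
 \qquad(z\in S,\ K=S\setminus z,\ \varphi=\Pi_z\varphi).
\end{equation}
Equivalently,
\begin{equation}\label{eq:P}
 \Pi_zD_S=D_KP_z,\qquad
 P_z=\sum_{B\subseteq K,\ |B|\le2}\frac{e_K(B)}{(v-|K|)\sigma^{|B|}}\,\xi_{zB}.
\end{equation}
The case $B=\varnothing$ shows that the $D_S$ are consistent probability
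densities. They define a linear functional $\pE$ on $n$-local functions, with
$\pE F=\E_0[D_SF]$ when $F$ depends only on the graph on $S$.
By \eqref{eq:extension},
\begin{equation}\label{eq:ideal}
 \pE\Bigl[g\Bigl(\sum_{z\notin K}\xi_{zB}-e_K(B)\Bigr)\Bigr]=0
\end{equation}
whenever $|K|<n$, $B\subseteq K$, $|B|\le2$, and $g$ depends on the graph on
$K$. Thus \eqref{eq:srg} may be used under $\pE$ as long as each term involves
at most $n$ vertices.

For a labelled graph $F$ on $j$ vertices, let $N_F$ be $v(v-1)\cdots(v-j+1)$
times its probability. Let $H_B$ be obtained from $H$ by adding a vertex with
neighbourhood $B$. In the variables $A_{za}$, equation \eqref{eq:extension}
becomes the counting equation of~\cite{Kov,LWYC},
\begin{equation}\label{eq:counts}
 e(H,B)N_H=\sum_{B'\supseteq B}N_{H_{B'}}\qquad(|B|\le2).
\end{equation}
Here $e(H,B)$ is the prescribed number $v$, $k$, $\lambda$ or $\mu$ of vertices
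adjacent to all of $B$, minus the number of such vertices in $H$.

\subsection{Compatibility of the counting equations}
The equations \eqref{eq:P} at different vertices prescribe some coefficients of
$D_S$ more than once. These prescriptions always agree.

\begin{lemma}\label{lem:compatible}
Let $j\le v$. Suppose that functions $D_T$, $|T|<j$, are invariant under
relabelling and satisfy \eqref{eq:extension}. If $|S|=j$, there is a real
function $D^*$ with $\Pi_zD^*=D_{S\setminus z}P_z$ for every $z\in S$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a monomial of degree at most two at both $y$ and $z$. It
suffices to show that the equations at $y$ and $z$ prescribe the same value of
$\E_0[D^*\varphi]$. Put $K=S\setminus\{y,z\}$ and $h=|K|$. After multiplication
by $(v-h)(v-h-1)$, the value prescribed at $z$ is
\[
 V_z=(v-h)\,\E_0[D_{K\cup y}\,\Sigma_z\varphi].
\]
Below, $g$ denotes a monomial on $K$, and $B,B'\subseteq K$.

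Suppose that $\varphi=g\,\xi_{yB}\xi_{zB'}$. Since
$e_{K\cup y}(B')=e_K(B')-\xi_{yB'}$,
\[
 V_z=\E_0[D_K\,g\,e_K(B)e_K(B')]-(v-h)\,\E_0[D_{K\cup y}\,g\,\xi_{yB}\xi_{yB'}].
\]
This is symmetric in $B$ and $B'$, so $V_z=V_y$ by relabelling.

Otherwise $\varphi=g\,\xi_{yz}\xi_{yB}\xi_{zB'}$ with $|B|,|B'|\le1$. Then
$\Sigma_z\varphi$ has degree at most two at $y$, and
$V_z=\E_0[D_K\Sigma_y\Sigma_z\varphi]$. The case $B=B'=\varnothing$ is
symmetric. For the other cases let $X=(\xi_{ab})_{a,b\in K}$, with zero
diagonal, and let $\eta=(\xi_{ya})_{a\in K}$ and $\zeta=(\xi_{za})_{a\in K}$.
Write $J=\one\one^T$. The definitions give
\begin{gather*}
 \Sigma_z\xi_{yz}=-\one^T\eta,\qquad
 \Sigma_z(\xi_{yz}\zeta)=(\beta I-X)\eta-\sigma\one,\\
 \Sigma_y\eta=-X\one,\qquad
 \Sigma_y(\eta\eta^T)=W:=\beta X-X^2-\sigma J+v\sigma I,
\end{gather*}
where the diagonal of the last identity uses \eqref{eq:square}. Hence
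\[
 \Sigma_y\Sigma_z(\xi_{yz}\zeta)=-(\beta I-X)X\one-\sigma(v-h)\one
 =-W\one=\Sigma_y\Sigma_z(\xi_{yz}\eta).
\]
This settles $|B|+|B'|=1$. Finally,
\[
 \Sigma_y\Sigma_z(\xi_{yz}\zeta\eta^T)
 =(\beta I-X)(\beta X-X^2+v\sigma I)-\beta\sigma J+\sigma(XJ+JX)
\]
is a symmetric matrix, which settles $|B|=|B'|=1$.
\end{proof}

\subsection{The Gegenbauer system}\label{subsec:gegenbauer}
Fix a root $\theta$. The formal Gram matrix of its eigenspace has entries
\begin{equation}\label{eq:gram}
 G_{xx}=1,\qquad
 G_{xy}=-\frac1{v-1}+\frac{\theta\,\xi_{xy}}{\sigma(v-1)}\quad(x\ne y).
\end{equation}
The entries of $G\one$ and $G^2-(v/d_\theta)G$ are linear combinations of the
equations \eqref{eq:centred}.

Fix a graph $H$ on a set $Z$ of $m$ vertices, with Gram matrix $G_H\succ0$ and
$D=d_\theta-m\ge2$. On graphs inducing $H$ on $Z$, put
$G^\perp=G-G_{\cdot Z}G_H^{-1}G_{Z\cdot}$. Its rows indexed by $Z$ vanish, and
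modulo \eqref{eq:srg},
\begin{equation}\label{eq:frame}
 G^\perp\one=0,\quad G^\perp G_{\cdot Z}=0,\quad
 (G^\perp)^2=\frac v{d_\theta}G^\perp,\quad \tr G^\perp=\frac{vD}{d_\theta}.
\end{equation}
Let $P^{(D)}_\ell$ be the Gegenbauer polynomial for dimension $D$, with
$P^{(D)}_\ell(1)=1$. Set
\[
 t_{xy}=\frac{G^\perp_{xy}}{(G^\perp_{xx}G^\perp_{yy})^{1/2}},\qquad
 K_\ell(x,y)=(G^\perp_{xx}G^\perp_{yy})^{\ell/2}P^{(D)}_\ell(t_{xy}).
\]
The \emph{Gegenbauer system of order $p$} asks for a local system of order $p$
such that
\begin{equation}\label{eq:gegenbauer}
 \pE\Bigl[1_H\sum_{x,y\notin Z}f(x)f(y)K_\ell(x,y)\Bigr]\ge0
\end{equation}
for all such $H$ with $1\le m\le p-2$, all $\ell\ge0$, and all weights $f(x)$
depending only on the neighbourhood of $x$ in $Z$. Here $1_H$ is the indicator
that $Z$ induces $H$. Up to a positive factor, \eqref{eq:gegenbauer} is the
condition $f^TM_{H,\ell}(N)f\ge0$ of~\cite[Section~2]{LWYC}.

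We need two elementary bounds. Suppose that the off-diagonal entries of $G$
have absolute value at most $\tau$, and that $m\tau\le1/4$. Then
$G_H\succeq\frac34I$, so for $x,y\notin Z$,
\begin{equation}\label{eq:projection}
 |G^\perp_{xy}-G_{xy}|\le\tfrac43m\tau^2,\qquad
 |t_{xy}|\le2\tau\quad\text{if }x\ne y.
\end{equation}
Next, for $D>2$ and $|t|\le1$, Laplace's integral~\cite[(18.10.4)]{DLMF} gives
$P_\ell^{(D)}(t)=\E(t+i\sqrt{1-t^2}\,s)^\ell$. Here $s\in[-1,1]$ has density
proportional to $(1-s^2)^{(D-4)/2}$, so $\E s^4=3/(D^2-1)\le4/D^2$. The squared
modulus of the base is at most $\min(1,t^2+s^2)$. By the inequalities of
H\"older and Minkowski,
\begin{equation}\label{eq:laplace}
 |P^{(D)}_\ell(t)|\le(t^2+2/D)^{j/2}\qquad(0\le j\le\min(\ell,4)).
\end{equation}

Finally, we justify the comparison with the Krein condition
$\sum_yG_{xy}^3\ge0$. With $c=\theta/(\sigma(v-1))$, this sum equals
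$1-(v-1)^{-2}-3c^2\sigma+c^3\sigma(v-2k-1)$. If $d_\theta=d$, then
$c^2\sigma\ge1/(2d)$. When $\theta(v-2k-1)<0$, nonnegativity therefore gives
$(v-2k-1)^2\le8\sigma d^3\le2d^3$.

\section{Exact solutions of the counting and positivity constraints}
\label{sec:dense}
We construct a local system whose distributions on disjoint vertex sets are
very weakly correlated, and deduce that $\pE$ is nonnegative on squares.

Assume \eqref{eq:hyp} throughout this section, and put
\[
 n=3p,\quad \Lambda=(20p)^5\sigma^{-2},\quad \omega=\frac{\sqrt d}{\Lambda},\quad
 u=\max\Bigl\{1,\frac{\Lambda^4v}{d^{3/2}}\Bigr\},\quad
 \rho=\frac1{100n},\quad \varepsilon=\rho^2 .
\]
Both ratios in \eqref{eq:hyp} are at least $\Lambda^9$, and hence so is $d$.
Together with \eqref{eq:beta}, this gives
\begin{equation}\label{eq:constants}
\begin{gathered}
 \frac{|\beta|\omega}{v}\le\frac1\Lambda,\qquad
 \frac{u\omega^2}{v}\le\frac1{\Lambda^2},\qquad
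 \min\{u\omega^3,\omega^4\}\ge\Lambda v,\\
 \sigma+|1-2\gamma|u\le1,\qquad
 \frac{n^3}{\sigma^2\Lambda}\le\varepsilon,\qquad \omega\ge\frac1\rho .
\end{gathered}
\end{equation}
The fourth inequality is immediate when $u=1$. Otherwise it follows from
$\sigma\le1/4$ and $|1-2\gamma|u\le2\Lambda^4|v-2k-1|d^{-3/2}\le2\Lambda^{-1/2}$.

\subsection{Weighted norms and cuts}
A \emph{configuration} is a set $S\subseteq[n]$ together with a graph on $S$.
For $T\subseteq[n]$ and an edge set $G$ on $T$, consider the function
$1_{T\subseteq S}\,\xi_G$ of configurations. We call it a monomial with vertex
set $T$; isolated vertices are allowed. These monomials form a basis of the
algebra $\mathcal A$ of real functions of configurations.

Let $o(G)$ be half the number of vertices of odd degree in $G$. Given edge
weights $w_e\ge1$, define
\[
 \Bigl\|\sum c_{T,G}1_{T\subseteq S}\,\xi_G\Bigr\|_w
 =\sum|c_{T,G}|\,u^{o(G)}\prod_{e\in G}w_e .
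\]
This norm is submultiplicative. Indeed, \eqref{eq:square} gives
\[
 \xi_G\xi_{G'}=\xi_{G\triangle G'}\prod_{e\in G\cap G'}
 \bigl(\sigma+(1-2\gamma)\xi_e\bigr).
\]
We have $o(G\triangle G')\le o(G)+o(G')$, and adding an edge increases $o$ by at
most one. Each common edge thus contributes at most
$\sigma+|1-2\gamma|uw_e\le w_e$.

A \emph{cut} is a partition of $[n]$ into two nonempty sides. Give weight $1$ to
edges crossing the cut and weight $\omega$ to all other edges. For
$F\in\mathcal A$, retain the monomials whose vertex sets meet both sides, and
take the resulting weighted norm. Let $\|F\|_\cut$ be the maximum of this
quantity over all cuts. It is a norm on the span of the monomials with
$|T|\ge2$.

\subsection{Solving the equations at one vertex}
Fix $z\in[n]$. The monomials with $z\in T$ span an algebra $\mathcal A_z$ with
unit $1_{z\in S}$. In this subsection we write $1$ for that unit and take
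exponentials in $\mathcal A_z$. Let $\|\cdot\|_z$ be the norm with weight $1$ on
edges at $z$ and weight $\omega$ elsewhere.

Regard $P_z$ in \eqref{eq:P} as an element of $\mathcal A_z$. Then
\[
 P_z=1+\vartheta P^\circ,\qquad \vartheta=\frac{v}{v-|S\setminus z|},\qquad
 \|\vartheta-1\|_z\le\frac{2n}{v}\le\omega^{-2}.
\]
The expansion of $\vartheta$ contains no edges. The function $P^\circ$ has at
most $n^3$ terms, of the four kinds below. The last column follows from
\eqref{eq:constants}, with $b_0=\sigma^{-2}\Lambda^{-1}\le\varepsilon/n^3$.
\[
\begin{array}{lcc}
\toprule
\text{graph}&\text{coefficient}&\text{bound for }\|\cdot\|_z\\
\midrule
\text{triangle }zab&\beta/(v\sigma^2)&b_0\\
\text{cycle }zalb&-1/(v\sigma^2)&b_0\\
\text{path }zal&-1/(v\sigma)&b_0/\omega\\
\text{path }azb&-1/(v\sigma)&b_0/\omega^2\\
\bottomrule
\end{array}
\]
Thus $P_z-1$ has no term of degree zero at $z$. If $P_z^{(1)}$ is its part of
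degree one at $z$, then
\begin{equation}\label{eq:source}
 \|P_z-1\|_z\le2\varepsilon,\qquad \|P_z^{(1)}\|_z\le2\varepsilon/\omega .
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $U\in\mathcal A_z$ satisfy $\Pi_zU=0$ and $\|U\|_\cut\le\rho$. There is a
unique $\Theta=\Theta_z(U)\in\mathcal A_z$ with
\[
 \Pi_z\Theta=\Theta,\qquad \|\Theta\|_z\le\rho,\qquad \Pi_ze^{\Theta+U}=P_z .
\]
It depends continuously on $U$, has no term with $T=\{z\}$, and satisfies
$\|\Theta\|_\cut\le20\varepsilon$.
\end{lemma}
\begin{proof}
Write $\Pi=\Pi_z$ and $P=P_z$.

\emph{Existence.} The cut isolating $z$ gives $\|U\|_z\le\rho$. The equation is
\[
 \Theta=P-1-\Pi(e^{\Theta+U}-1-\Theta-U).
\]
On the ball $\|\Theta\|_z\le\rho$, the right side has norm at most
$2\varepsilon+3\rho^2=5\varepsilon\le\rho$. Its Lipschitz constant is at most
$e^{2\rho}-1\le3\rho$. The contraction principle gives existence, uniqueness,
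continuity and $\|\Theta\|_z\le5\varepsilon$. Evaluation at $S=\{z\}$ shows that
there is no term with $T=\{z\}$.

\emph{Splitting along a cut.} Fix a cut $(L\cup z,\,R)$, where $z\notin L$. Let
$|\cdot|$ be the norm with weight $\omega$ on edges inside $L$ or inside $R$,
and weight $1$ elsewhere. Then $|F|\le\|F\|_z$. The cut weight of a monomial is
its $|\cdot|$-weight times $\omega^q$, where $q$ counts its edges from $z$ to
$L$. We must recover this factor for $q=1$ and $q=2$.

For $F\in\mathcal A_z$, let $F_L$ and $F_R$ be the parts with
$T\subseteq L\cup z$ and $T\subseteq R\cup z$. Let $F_\times$ be the part in
which $T$ meets both $L$ and $R$. The maps $F\mapsto F_L$ and $F\mapsto F_R$ are
algebra homomorphisms commuting with $\Pi$.

A monomial of $U_\times$ has at least three edges at $z$, so two of them go to
the same side. The cuts $(L\cup z,R)$ and $(L,R\cup z)$ therefore give
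\begin{equation}\label{eq:Ucross}
 |U_\times|\le2\rho/\omega^2 .
\end{equation}
Put
\[
 E_L=e^{\Theta_L+U_L},\quad E_R=e^{\Theta_R+U_R},\quad E=E_LE_R,\quad
 Y=\Theta_\times+U_\times .
\]
Then $|E-1|\le3\rho$, $|Y|\le2\rho$, $\Pi E_L=P_L$ and $\Pi E_R=P_R$. Since
$E_L$ and $E_R$ involve disjoint sets of edges, $\Pi E=\Pi(P_LP_R)$. Hence
\begin{equation}\label{eq:cross}
 \Pi\bigl[E(e^Y-1)\bigr]=\Delta,\qquad
 \Delta:=P-\Pi(P_LP_R)=P_\times-P_L^{(1)}P_R^{(1)} .
\end{equation}

Call a monomial \emph{split} if it has exactly one edge from $z$ to $L$ and
exactly one from $z$ to $R$. Let $\Pi'$ retain the monomials of degree at most
two at $z$ that are not split. A split term of $P^\circ$ has $|\cdot|$-norm at
most $b_0/\omega$. The other terms of $P^\circ_\times$ are paths $zal$ and
cycles $zalb$ in which all edges at $l$ join $L$ to $R$. Each has norm at most
$b_0/\omega^2$. Also $|(\vartheta-1)P^\circ|\le\varepsilon/\omega^2$ and
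$|P_L^{(1)}P_R^{(1)}|\le4\varepsilon^2/\omega^2$. Thus
\begin{equation}\label{eq:Delta}
 |\Delta|\le2\varepsilon/\omega,\qquad |\Pi'\Delta|\le3\varepsilon/\omega^2 .
\end{equation}

\emph{The first factor $\omega$.} Rewrite \eqref{eq:cross} as
\begin{equation}\label{eq:rewrite}
 \Theta_\times=\Delta-\Pi\bigl[(E-1)Y\bigr]-\Pi\bigl[E(e^Y-1-Y)\bigr].
\end{equation}
The last term has norm at most $|Y|^2\le2\rho|Y|$. Therefore
$|Y|\le|\Delta|+|U_\times|+5\rho|Y|$. By \eqref{eq:Ucross}, \eqref{eq:Delta} and
$\omega\ge1/\rho$,
\begin{equation}\label{eq:first}
 |\Theta_\times|\le|Y|\le5\varepsilon/\omega .
\end{equation}

\emph{The second factor $\omega$.} Write $\Theta_\times=\Theta^s+\Theta'$, where
$\Theta^s$ is the split part. A monomial retained by $\Pi'$ has no edge from $z$
to $R$, or none from $z$ to $L$. Consider the terms of $E_LE_R\Theta^s$ of the
first kind. The single edge from $z$ to $R$ in a monomial of $\Theta^s$ must be
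cancelled by a monomial of $E_R$ whose only edge at $z$ is that edge. So only the
degree-one part of $E_R$ contributes, and this part is $P_R^{(1)}$. The same
argument applies with $L$ and $R$ exchanged. By \eqref{eq:source} and
\eqref{eq:first},
\[
 |\Pi'[(E-1)\Theta^s]|=|\Pi'(E\Theta^s)|
 \le2(1+3\rho)\,\frac{2\varepsilon}{\omega}\,\frac{5\varepsilon}{\omega}
 \le\frac{21\varepsilon^2}{\omega^2}.
\]
Applying $\Pi'$ to \eqref{eq:rewrite} now gives
\[
 |\Theta'|\le\frac{3\varepsilon+21\varepsilon^2+25\varepsilon^2}{\omega^2}
 +3\rho\Bigl(|\Theta'|+\frac{2\rho}{\omega^2}\Bigr),
\]
so $|\Theta'|\le10\varepsilon/\omega^2$.

The monomials of $\Theta$ meeting $R$ with $q=0,1,2$ contribute to the cut norm
at most $\|\Theta\|_z$, $\omega|\Theta_\times|$ and $\omega^2|\Theta'|$,
respectively. The total is at most $20\varepsilon$.
\end{proof}

\subsection{Solving the equations at all vertices}
\begin{proposition}\label{prop:system}
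There is a permutation-invariant $\Psi\in\mathcal A$ with $\|\Psi\|_\cut\le\rho$
such that the functions $D_S=\exp\Psi(S,\cdot)$, transported to subsets of $[v]$
by relabelling, form a local system of order $n$.
\end{proposition}
\begin{proof}
Let $\mathcal V$ be spanned by the monomials with $|T|\ge2$ in which some vertex
of $T$ has degree at most two. Let $\nu$ multiply each such monomial by the
number of these vertices. For $\Psi\in\mathcal V$, let $\Psi_z$ be its part in
$\mathcal A_z$, and put $U_z=\Psi_z-\Pi_z\Psi_z$. Then
$\nu\Psi=\sum_z\Pi_z\Psi_z$.

Consider the map
\[
 \Psi\longmapsto\nu^{-1}\sum_z\Theta_z(U_z)
\]
on the invariant elements of $\mathcal V$ with $\|\Psi\|_\cut\le\rho$. This is a
compact convex set. The map is continuous and preserves invariance, by
Lemma~\ref{lem:vertex}. Its values have norm at most $20n\varepsilon\le\rho$.
Brouwer's theorem supplies a fixed point $\Psi$. Thus the errors
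$\delta_z=\Pi_z\Psi_z-\Theta_z(U_z)$ satisfy $\sum_z\delta_z=0$.

For $z\in S$ we have $D_S=D_{S\setminus z}e^{\Psi_z}$, and so
\begin{equation}\label{eq:error}
 \Pi_z(D_Se^{-\delta_z})=D_{S\setminus z}P_z .
\end{equation}
We prove \eqref{eq:P} by induction on $|S|$, starting from $D_\varnothing=1$.
The induction hypothesis and Lemma~\ref{lem:compatible} give a function $D^*$
with $\Pi_zD^*=\Pi_z(D_Se^{-\delta_z})$ for every $z\in S$. Evaluate the errors
on the set $S$; those with $z\notin S$ vanish there. Since
$\Pi_z\delta_z=\delta_z$,
\[
 0=\E_0\Bigl[(D_S-D^*)\sum_{z\in S}\delta_z\Bigr]
  =\sum_{z\in S}\E_0\bigl[D_S(1-e^{-\delta_z})\delta_z\bigr].
\]
Now $D_S>0$, and $(1-e^{-t})t>0$ for $t\ne0$. Hence every $\delta_z$ vanishes on
$S$, and \eqref{eq:error} becomes \eqref{eq:P}.
\end{proof}

\subsection{Decorrelation and positivity}
Use this local system, and write $\|F\|_2^2=\pE F^2$ when $F$ depends on a single
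set of at most $n$ vertices. A function $F$ of graphs on $S$ is \emph{reduced at}
$x\in S$ if $\Pi_x(D_SF)=0$. Equivalently, $F$ is orthogonal under $\pE$ to every
function on $S$ of degree at most two at $x$.

\begin{lemma}\label{lem:decorrelation}
Let $Z,L,R$ be disjoint sets with at most $n$ vertices in total. Let $F$ be a
function on $Z\cup L$ reduced at every vertex of $L$. Let $F'$ be a function on
$Z\cup R$ reduced at every vertex of $R$. Then
\[
 |\pE[FF']|\le2(\Lambda v)^{-(|L|+|R|)/2}\|F\|_2\|F'\|_2 .
\]
If exactly one of $L,R$ is empty, then $\pE[FF']=0$.
\end{lemma}
\begin{proof}
The last statement follows from the definition, and the case $L=R=\varnothing$
is Cauchy's inequality. Assume that both sets are nonempty, and relabel so that
all sets lie in $[n]$. Let $\Psi^\times$ be the part of $\Psi$ in which
$T\subseteq Z\cup L\cup R$ meets both $L$ and $R$. Then
\[
 D_{Z\cup L\cup R}=D^\circ e^{\Psi^\times},\qquad
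 D^\circ=D_{Z\cup L}D_{Z\cup R}/D_Z .
\]
The function $D^\circ$ is a probability density with marginals $D_{Z\cup L}$ and
$D_{Z\cup R}$.

Give weight $\omega$ to edges inside $L$ or inside $R$, weight $\sqrt\omega$ to
edges between $Z$ and $L\cup R$, and weight $1$ to all others. These weights $w$
are at most the geometric means of the weights for the cut with side $L$ and the
cut with side $R$. Each monomial of $\Psi^\times$ meets both sides of both cuts.
Hence $\|\Psi^\times\|_w\le\rho$ and $\|e^{\Psi^\times}\|_w\le2$.

Expand $e^{\Psi^\times}$ in $\pE[FF']=\E_0[D^\circ FF'e^{\Psi^\times}]$. A
monomial containing an edge between $L$ and $R$ contributes zero, since
$D^\circ FF'$ does not involve that edge. Among the other monomials, one with a
vertex $x\in L\cup R$ of degree at most two also contributes zero. To see this,
average over the edges at $x$ and use that $F$ or $F'$ is reduced there.

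In each remaining monomial, assign the factor $\omega^{\deg(x)/2}$ of its weight
to $x\in L\cup R$, together with a factor $u^{1/2}$ if $\deg(x)$ is odd. Since
$\deg(x)\ge3$, each such vertex receives at least
$\min\{u\omega^3,\omega^4\}^{1/2}\ge(\Lambda v)^{1/2}$. The sum of the remaining
terms is therefore bounded pointwise by $2(\Lambda v)^{-(|L|+|R|)/2}$. Cauchy's
inequality for $D^\circ$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:positive}
Every $p$-local function $Q$ satisfies $\pE Q^2\ge0$.
\end{proposition}
\begin{proof}
The form $\pE[QQ']$ is invariant under permutations of $[v]$. Suppose that its
negative spectral subspace, relative to the inner product $\E_0[QQ']$, is
nonzero. Some function depending on a single set $Z$ of $p$ vertices has a
nonzero projection to this subspace. That projection is fixed by all
permutations fixing $Z$ pointwise. It therefore suffices to treat $Q$ with this
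symmetry. Averaging over those permutations gives
\[
 Q=\sum_{X\subseteq[v]\setminus Z,\ |X|\le p}F_X ,
\]
where $F_X$ is a function on $Z\cup X$ that is symmetric in $X$, and all $F_X$
with the same $|X|$ are relabellings of one function.

We may assume that $F_X$ is reduced at every vertex of $X$. Indeed, orthogonal
projection for the density $D_{Z\cup X}$ gives
\[
 F_X=F'_X+\sum_{x\in X}g_x,\qquad \Pi_xg_x=g_x,
\]
where $F'_X$ is symmetric in $X$ and reduced at every vertex of $X$. Sum this
over all ordered choices of $X$. Modulo \eqref{eq:srg}, summing $g_x$ over the
choice of $x$ gives $\Sigma_xg_x$, which involves one vertex fewer. Absorb these
terms into the functions with smaller index sets, for $|X|=p,p-1,\dots,1$ in turn.
By \eqref{eq:ideal} this does not change $\pE Q^2$, since each term involves at
most $3p=n$ vertices.

For $X\ne Y$, put $i=|X\setminus Y|$ and $j=|Y\setminus X|$. Apply
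Lemma~\ref{lem:decorrelation} with common set $Z\cup(X\cap Y)$. Then
$\pE[F_XF_Y]=0$ unless $i,j\ge1$, and in that case
\[
 |\pE[F_XF_Y]|\le\Lambda^{-(i+j)/2}\bigl(v^{-j}\|F_X\|_2^2+v^{-i}\|F_Y\|_2^2\bigr).
\]
For given $X,i,j$ there are at most $p^iv^j$ sets $Y$. Consequently
\[
 \pE Q^2\ge\Bigl(1-2\sum_{i,j\ge1}p^i\Lambda^{-(i+j)/2}\Bigr)\sum_X\|F_X\|_2^2\ge0 .
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply $\pE$ to a proposed certificate \eqref{eq:certificate}. The terms
$c_j\mathcal E_j$ give zero by \eqref{eq:ideal}, because $2p+3\le n$. The squares
give nonnegative values by Proposition~\ref{prop:positive}. This yields
$0\le-1$, so there is no certificate.

It remains to verify \eqref{eq:gegenbauer} for $m\le p-4$. By \eqref{eq:beta} and
\eqref{eq:gram}, the bounds \eqref{eq:projection} hold with
$\tau=2/\sqrt{\sigma d}$. Also $D\ge d/2$.

Suppose that $\ell\le3$. Put $M=(d_\theta/v)G^\perp$, and let $q$ be
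$\sqrt{d_\theta/v}$ times column $x$ of $G^\perp$. For $\ell=0,1,2,3$, consider
the tensor with entries
\[
 1,\qquad q_a,\qquad q_aq_b-\frac{G^\perp_{xx}}{D}M_{ab},\qquad
 q_aq_bq_c-\frac{G^\perp_{xx}}{D+2}(q_aM_{bc}+q_bM_{ac}+q_cM_{ab}),
\]
respectively. Let $q'$ be the vector attached in the same way to $y$. By
\eqref{eq:frame}, modulo \eqref{eq:srg} we have $M^2=M$, $\tr M=D$, $Mq=q$ and
$q^Tq'=G^\perp_{xy}$. The inner products of the tensors at $x$ and $y$ are thus
\[
 1,\qquad G^\perp_{xy},\qquad
 (G^\perp_{xy})^2-\frac{G^\perp_{xx}G^\perp_{yy}}{D},\qquad
 (G^\perp_{xy})^3-\frac{3G^\perp_{xx}G^\perp_{yy}G^\perp_{xy}}{D+2}.
\]
These are positive multiples of $K_\ell(x,y)$. Each term in the calculation
involves at most $m+5\le n$ vertices, and each tensor entry depends on at most
$m+4\le p$ vertices. Hence the left side of \eqref{eq:gegenbauer} is the value of
$\pE$ on a sum of squares of $p$-local functions.

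Suppose that $\ell\ge4$. For $x\ne y$, \eqref{eq:laplace} gives
$|P_\ell^{(D)}(t_{xy})|\le(17/(\sigma d))^2\le1/v$. So, for every graph on
$Z\cup\{x,y\}$ extending $H$,
\[
 f(x)f(y)K_\ell(x,y)\ge-\frac{f(x)^2K_\ell(x,x)+f(y)^2K_\ell(y,y)}{2v}.
\]
Taking expectations and summing proves \eqref{eq:gegenbauer}. \qed

\subsection{Proof of Corollary~\ref{cor:families}}
In each case we express the unknown matrix affinely in an adjacency matrix $A$,
so that its defining equations become linear combinations of \eqref{eq:srg}. A
refutation of degree $p$ then becomes a certificate of order $p$. It remains to
check \eqref{eq:hyp}, which holds in each case below once $c$ is small enough.

Conference parameters are $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$. They have
$\sigma=1/4$, $d=(v-1)/2$ and $v-2k-1=0$.

For a symmetric design, take $A$ as the incidence matrix, with parameters
$(v,k,\lambda,\lambda)$. The roots are $\gamma\pm\sqrt{\gamma^2+v\sigma}$. Since
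$v\sigma$ is large, $d\ge v/3$, and both ratios in \eqref{eq:hyp} are at least
$v/27$. For a Hadamard matrix of order $N$, take $v=N-1$, $k=(v-1)/2$ and
$\lambda=\mu=(v-3)/4$, and border $2A-J$ with ones.

The Seidel matrix of an equiangular tight frame is symmetric, has zero diagonal
and entries $\pm1$ elsewhere, and satisfies $X^2=\kappa X+(N-1)I$. Here
\[
 \kappa^2=\frac{(N-2d_0)^2(N-1)}{d_0(N-d_0)}\le\frac{N^2}{d_0}.
\]
Border $J-I-2A$ with ones and a zero diagonal entry, and take
\[
 v=N-1,\qquad k=\frac{v-1-\kappa}2,\qquad
 \lambda=\frac{3k-v-1}2,\qquad \mu=\frac k2 .
\]
The multiplicities are $d=d_0-1$ and $N-d_0-1$. Since $d_0$ is large,
$\sigma\ge1/5$. The two ratios are at least $d^2/N$ and $(d^2/N)^2$. \qed

\section{Feasible counts for sparse parameter sets}\label{sec:sparse}
We now prove Theorem~\ref{thm:sparse}. All implied constants are absolute, and
$C$ is taken sufficiently large. Put
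\[
 \alpha=\sqrt{\mu/v},\qquad \delta=\mu/\sqrt v,\qquad\text{so that}\quad
 \alpha\le\delta\le C^{-1/2}p^{-5}.
\]
The relation $k^2+(\mu-\lambda-1)k=\mu(v-1)$ gives $k=v\alpha(1+O(\alpha))$.

\subsection{Approximate counts}
For distinct vertices $a,b$ of a graph $F$, let $j_{ab}$ be their number of
common neighbours. Let $\kappa_{ab}$ be $\lambda$ if they are adjacent and $\mu$
otherwise. Call $F$ \emph{admissible} if $j_{ab}\le\kappa_{ab}$ for all pairs. If
$F$ is admissible with $c_2$ edges, $c_3$ triangles and $c_4$ four-cycles, not
necessarily induced, put
\[
 w(F)=v^{|F|}\alpha^{c_2}\Bigl(\frac\lambda\mu\Bigr)^{c_3}
 \Bigl(1-\frac1\mu\Bigr)^{-c_4}
 \prod_{a<b}\ \prod_{1\le i<j_{ab}}\Bigl(1-\frac i{\kappa_{ab}}\Bigr)>0,
\]
with $0^0=1$. Otherwise put $w(F)=0$.

Let $H$ be admissible, and add a vertex $x$ with neighbourhood $B$. There are
$\sum_y\binom{j_{xy}}2$ new four-cycles, so
\begin{equation}\label{eq:ratio}
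 \frac{w(H_B)}{w(H)}=v\alpha^{|B|}
 \prod_{\{a,b\}\subseteq B}\frac{\kappa_{ab}-j_{ab}}{\mu}\ \prod_{y\in H}g_y .
\end{equation}
Here $j_{ab}$ is computed in $H$. The factor $g_y$ is zero if
$j_{xy}>\kappa_{xy}$, and otherwise
\[
 g_y=\Bigl(1-\frac1\mu\Bigr)^{-\binom{j_{xy}}2}
 \prod_{1\le i<j_{xy}}\Bigl(1-\frac i{\kappa_{xy}}\Bigr).
\]
Every factor in the two products of \eqref{eq:ratio} lies in $[0,1]$, because
$\lambda\le\mu$ and $1-i/\mu\le(1-1/\mu)^i$.

If $|B|\le2$ and the first product is nonzero, then every $g_y$ equals $1$. Thus
the ratio is $v$, $v\alpha$ or $e(H,B)$ according as $|B|=0,1,2$. For all $H$
with fewer than $p$ vertices and all $|B|\le2$, it follows that
\begin{equation}\label{eq:approx}
 e(H,B)w(H)=(1+O(p\alpha))\,w(H_B),\qquad
 w(H_{B'})\le\alpha^{|B'\setminus B|}w(H_B)\quad(B'\supseteq B).
\end{equation}

\subsection{Exact counts}
\begin{lemma}\label{lem:sparse}
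There is a local system of order $p$ with $N_F=(1+O(p^2\alpha))w(F)$ for all $F$.
\end{lemma}
\begin{proof}
Proceed by induction on the number $j$ of vertices. The equations
\eqref{eq:counts} at order $j$ prescribe $\sum_{F\supseteq G}N_F$ for exactly
those graphs $G$ on $[j]$ having a vertex of degree at most two. The
prescriptions agree by Lemma~\ref{lem:compatible}. Set $N_F=w(F)$ when $F$ has
minimum degree at least three. The other counts are then determined in
decreasing order of the number of edges, and they are invariant under
relabelling. They satisfy
\[
 N_{H_B}=e(H,B)N_H-\sum_{B'\supsetneq B}N_{H_{B'}}\qquad(|B|\le2).
\]
By \eqref{eq:approx} and the same induction, $w(F)=0$ implies $N_F=0$. Let
$\epsilon_j$ be the maximum of $|N_F/w(F)-1|$ over admissible graphs on $j$
vertices. Since $(1+\alpha)^p-1=O(p\alpha)$, \eqref{eq:approx} also gives
\[
 \epsilon_j\le\epsilon_{j-1}+O(p\alpha)(1+\epsilon_{j-1}+\epsilon_j).
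\]
As $\epsilon_1=0$, we obtain $\epsilon_j=O(p^2\alpha)<1$ for $j\le p$. In
particular, all counts are nonnegative.
\end{proof}

\subsection{The kernel inequalities}
Fix $H$ on at most $p-2$ vertices. We may assume that it is admissible, since
otherwise \eqref{eq:gegenbauer} is zero. Put $n_B=N_{H_B}/N_H$. Add two vertices
with neighbourhoods $A$ and $B$ in $H$. Let $n^1_{AB}$ and $n^0_{AB}$ be the
resulting counts divided by $N_H$, according as the two vertices are adjacent or
not. Lemma~\ref{lem:sparse} and \eqref{eq:ratio} give
\begin{equation}\label{eq:pairs}
 n^i_{AB}=O(n_Av\alpha^{|B|+i}),\qquad
 |n^0_{AB}-n_An_B|=O(p^2\alpha+p^2/\mu)\,n_Av\alpha^{|B|}.
\end{equation}
For the second bound, compare \eqref{eq:ratio} for $H_A$ and for $H$; if $H_A$ is
not admissible, both sides vanish. Each pair factor changes by at most $1/\mu$.
The old factors $g_y$ are unchanged, and the one new factor is $1-O(p^2/\mu)$.

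The restricted eigenvalues are the roots of $x^2+(\mu-\lambda)x=k-\mu$, so their
absolute values are at most $\sqrt k+\mu$. Put $\tau=k^{-1/2}+\alpha$. For either
eigenspace, $G_{xy}=O(\tau)$ on edges and $G_{xy}=O(\alpha\tau)$ on nonedges.
Hence $v/d_\theta=1+O(k\tau^2)=O(k\tau^2)$. With \eqref{eq:projection}, we get
\begin{equation}\label{eq:small}
 1/D=O(\alpha\tau^2),\qquad
 t_{xy}=O(\tau)\ \text{ on edges},\qquad
 t_{xy}=O(p\tau^2)\ \text{ on nonedges}.
\end{equation}
From $1/k=O(\delta)$, $v\alpha^2=\mu$ and $v\alpha^4=\delta^2$ we also have
\begin{equation}\label{eq:sizes}
 \mu\tau^2,\ k\tau^4,\ v\tau^6=O(\delta),\qquad k\tau^3=O(\delta^{1/2}).
\end{equation}

Divide the quadratic form in \eqref{eq:gegenbauer} by $\pE1_H$. If $\ell=0$,
also subtract $(\sum_Bn_Bf(B))^2$; it suffices to prove that the difference is
nonnegative. The resulting form has the following null vectors.
\begin{itemize}
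\item For $\ell=0$, every polynomial $f$ of degree at most two in the
adjacencies to $H$ is null. Indeed, \eqref{eq:srg} determines $\sum_yf(y)$.
\item For $\ell=1$, every affine $f$ is null, by the first two identities in
\eqref{eq:frame}.
\item For $\ell=2$, every constant $f$ is null, by the last two identities in
\eqref{eq:frame}.
\end{itemize}
These calculations use at most $p$ vertices in each term. By subtracting a null
vector, we may assume that $f(B)=0$ whenever $|B|\le2-\ell$.

Absorb the positive factor $(G^\perp_{xx})^{\ell/2}$ into $f$. The form becomes
\[
 \sum_Bn_Bf(B)^2+\sum_{A,B}E_{AB}f(A)f(B),
\]
where $E$ is symmetric. For $\ell=0$ its entries are
$n^0_{AB}+n^1_{AB}-n_An_B$. For $\ell\ge1$ they are
$\sum_{i=0,1}n^i_{AB}P^{(D)}_\ell(t^i_{AB})$, where $t^i_{AB}$ is the
corresponding value of $t_{xy}$. The form is nonnegative provided that
\begin{equation}\label{eq:rows}
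 \sum_{|B|\ge3-\ell}|E_{AB}|\le n_A\qquad\text{for every }A.
\end{equation}
We have $\sum_{|B|\ge j}\alpha^{|B|}=O((p\alpha)^j)$ and $P_1^{(D)}(t)=t$. By
\eqref{eq:laplace} and \eqref{eq:pairs}--\eqref{eq:sizes}, the left side of
\eqref{eq:rows} is at most a constant times $n_A$ times
\[
\begin{array}{lll}
 \ell=0:& v(p\alpha)^3(p^2\alpha+p^2/\mu)&=O(p^5\delta),\\[2pt]
 \ell=1:& v(p\alpha)^2(p\tau^2+\alpha\tau)&=O(p^3\delta),\\[2pt]
 \ell=2:& vp\alpha\,(p^2\tau^4+\alpha\tau^2)&=O(p^3\delta),\\[2pt]
 \ell\ge3:& v\,(p^3\tau^6+\alpha\tau^3)&=O(p^3\delta+\delta^{1/2}).
\end{array}
\]
The constants do not depend on $\ell$. Since $\delta\le C^{-1/2}p^{-5}$,
condition \eqref{eq:rows} holds in every degree when $C$ is large. This proves
Theorem~\ref{thm:sparse}. \qed

\end{document}
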